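\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\fP}{\mathfrak P}
\newcommand{\sE}{\mathsf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Is}{Is}

\begin{document}

\title[Hermitian lattices over an arbitrary residue field]
{Group schemes and local densities of hermitian lattices over an arbitrary residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local density of a hermitian lattice is controlled by the special fiber of the smooth integral model of its unitary group. For ramified quadratic extensions of an unramified $2$-adic field, Cho constructed this model and found the maximal reductive quotient of its special fiber.

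We solve the same problem over every complete discretely valued field, with no assumption on the residue field, and for forms over any division algebra with involution. The special fiber, divided by its split unipotent radical, is an explicit central product of groups attached to residual spaces of the lattice. When the residue field is imperfect, wound unipotent groups and non-reductive pseudo-reductive groups of types $B$, $C$ and $BC$ occur. We deduce the component group and a local density formula in the Grothendieck ring of varieties, and we extend the structure theorem to lattice chains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mass of a genus of hermitian lattices is computed from local densities, and Gan and Yu \cite{GY} showed that each local density is an invariant of a group scheme. Let $L$ be a hermitian lattice over a local field whose residue field $\kappa$ has $f$ elements, and let $G$ be its unitary group. There is a unique smooth integral model $\underline G$ of $G$ whose points over unramified extensions are the isometries of $L$. If $\tilde G$ is its special fiber, the local density is
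\begin{equation}\label{GYformula}
f^{N-\dim G}\,\#\tilde G(\kappa),
\end{equation}
where the integer $N$ compares two volume forms. So there are three things to find: $\underline G$, $\tilde G$ and $N$.

Gan and Yu found them in odd residue characteristic, and for unramified hermitian lattices. Over unramified extensions of $\mathbb Q_2$, Cho found them for quadratic lattices \cite{C0} and for ramified hermitian lattices \cite{C1,C2}. The main results of \cite{C1}, Theorems 3.8, 4.12 and 5.2, construct $\underline G$, identify the maximal reductive quotient of $\tilde G$ with a product of symplectic groups, orthogonal groups and copies of $\Z/2\Z$, and evaluate \eqref{GYformula}. In \cite{C3} Cho constructed $\underline G$ over general local fields by an iteration, and conjectured the shape of $\tilde G$ for quadratic lattices. Cho, Lee and Lee \cite{CLL} recently proved that conjecture and computed the density of quadratic lattices over every finite extension of $\mathbb Q_2$. In all these works $\kappa$ is finite.

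The three questions make sense for any residue field, and imperfect residue fields arise at the vertical divisors of arithmetic schemes of dimension at least two. The purpose of this paper is to answer them over an arbitrary complete discretely valued field $F$. We treat hermitian, skew-hermitian and quadratic forms over any finite-dimensional division algebra $E$, in every characteristic.

To describe the answer, let $E/F$ be a separable quadratic extension, with valuation ring $B$ and maximal ideal $\fP$. Put
\[
B_i=\{w\in L: h(L,w)\subset \fP^i,\ h(w,w)\in \Tr_{E/F}(\fP^i)\}.
\]
Reducing the form on $B_i$ and dividing by its radical gives a space $V_i$ over $B/\fP$. A second space $W_i$ embeds in the defects of both $V_{i-1}$ and $V_{i+1}$. To each such space $W$ we attach a smooth $\kappa$-group $\Gamma(W)$, defined by one quadratic matrix equation. We prove that
\begin{equation}\label{main}
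\tilde G/R_{us}\tilde G\ \cong\ \Big(\prod_i\Gamma(V_i)\Big)\Big/\Big(\prod_i\Gamma(W_i)\Big),
\end{equation}
where $R_{us}\tilde G$ is the largest split unipotent normal subgroup, and $\Gamma(W_i)$ is embedded centrally in $\Gamma(V_{i-1})\times\Gamma(V_{i+1})$.

Over a finite field the defects have dimension at most one, and \eqref{main} gives Cho's product. Over an imperfect field they can have any dimension. The factor $(\Z/2\Z)^\beta$ of \cite{C1} then turns out to be the zero-dimensional case of a wound unipotent group. The classical factors become pseudo-reductive groups, which can have a non-reduced root system if the residue extension of $E/F$ is inseparable. One cannot reduce to a perfect residue field, because $\underline G$ does not commute with that base change. For totally ramified $E/F$, Proposition \ref{basechange} says exactly when it does.

We now comment on the proofs and on what they owe to earlier work. The model is built from the ring
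\[
T=\sum_i \fP^{-i}\,B_i\otimes \overline{B_i}\ \subset\ \End_B(L).
\]
The Smith normal form of $g-1$ shows that $g-1\in T$ for every isometry $g$. The main step is to find all linear relations among the summands of $T$. These relations give both the amalgamation in \eqref{main} and the integer $N$. No classification of lattices is used.

The passage from a ring such as $T$ to a smooth group scheme follows \cite{GY} and \cite{C3}. The lattices $B_i$ generalize those of \cite{C0,C1,C3}. For quadratic lattices over $2$-adic fields, \cite{CLL} shows that $\operatorname{Lie}\underline G=\sum\pi^{-i}\bigwedge^2B_i$, and describes the components of $\tilde G$ by Wall forms and a graph joining $i$ to $i+2$. These are the closest predecessors of $T$ and of \eqref{main}. The groups $\Gamma(W)$ are unitary groups of non-unital form algebras, a construction studied by Voronetsky \cite{V}, and we count their components with Wall's parametrization \cite{W}. Bruhat and Tits \cite{BT1} already met non-reductive quotients in special fibers over imperfect fields. Our function $\ord$ is the one behind their description of buildings by norms \cite{BT2}. For pseudo-reductive and wound groups we refer to \cite{CGP,CP}.

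The main results are Theorem \ref{model}, which gives $\underline G$, Theorem \ref{fiber}, which gives \eqref{main} and the component group, and Theorem \ref{density}, which gives $N$ and the local density. Theorem \ref{chains} extends the first two to lattice chains.

Section 2 fixes notation. Sections 3, 4 and 5 treat $\underline G$, $\tilde G$ and $N$ in turn. The relations in $T$ are found in Appendix A. Appendix B works out the setting of \cite{C1} over an arbitrary residue field, and an example with inseparable residue extension.

\section{Hermitian lattices and notations}

\subsection{Notations}
\begin{itemize}
\item $F$ is a complete discretely valued field, with valuation ring $A$, uniformizer $\varpi$ and residue field $\kappa$. Let $\kappa_s$ be a separable closure of $\kappa$. An \emph{unramified extension} of $A$ is a finite \'etale local $A$-algebra. A subscript $R$ means $\otimes_AR$.
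\item $E$ is a finite-dimensional division algebra over $F$, with an $F$-linear involution $a\mapsto\bar a$. Let $v$ be its normalized valuation, $B$ its valuation ring and $\fP=\pi B=B\pi$ the maximal ideal. Put $\sE=B/\fP$, $\sE_i=\fP^i/\fP^{i+1}$ and $r=\dim_\kappa\sE$. Let $\kappa_0$ be the separable closure of $\kappa$ in the center of $\sE$.
\item Fix $\epsilon=\pm1$ and a form parameter \cite{Bak}, that is, an $F$-subspace $\Lambda\subset E$ with
\[
\{a-\epsilon\bar a:a\in E\}\subset\Lambda\subset\{a:a+\epsilon\bar a=0\},\qquad \bar c\Lambda c\subset\Lambda\quad(c\in E).
\]
Let $\Lambda_i$ be the image of $\Lambda\cap\fP^i$ in $\sE_i$. Its dimension $\lambda_i$ over $\kappa$ depends only on $i$ mod $2$. Put
\[
g_i(m)=r\binom m2+\lambda_i m .
\]
\item $V$ is a right $E$-space of dimension $n\ge1$. A sesquilinear map $s$, with $s(ua,wb)=\bar a s(u,w)b$, defines a \emph{form} $[s]=(h,q)$ by
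\[
h(u,w)=s(u,w)+\epsilon\overline{s(w,u)},\qquad q(w)=s(w,w)\bmod\Lambda .
\]
Thus $q(wa)=\bar aq(w)a$ and $q(u+w)=q(u)+q(w)+h(u,w)$.
\item For a matrix $S$ put $S^*={}^t\bar S$. The form $[S]$ with Gram matrix $S$ has the \emph{coordinates}
\begin{equation}\label{coords}
S_{kl}+\epsilon\bar S_{lk}\quad(k<l),\qquad S_{kk}\bmod\Lambda .
\end{equation}
In particular $[S]=[\epsilon S^*]$. We call $S$ \emph{alternating} if $[S]=0$.
\item We fix a form $Q=(h,q)$ with $h$ nondegenerate, and a $B$-lattice $L$ in $V$. All lattices have full rank. Let $G$ be the isometry group of $Q$ over $F$, and let $L^\perp=\{w:h(L,w)\subset B\}$.
\end{itemize}

Ordinary hermitian forms are the case where $E/F$ is separable quadratic, $\epsilon=1$ and $\Lambda=\ker\Tr_{E/F}$. The trace then identifies $q(w)$ with $h(w,w)$. Quadratic forms are the case $E=F$, $\epsilon=1$, $\Lambda=0$.

\subsection{Lattices}
Let $\ord w$ be the supremum of the $j$ such that $q(w)$ has a representative in $\fP^j$. Then
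\begin{equation}\label{ord}
\ord(wa)=\ord w+2v(a),\qquad \ord(u+w)\ge\min\{\ord u,\ \ord w,\ v(h(u,w))\}.
\end{equation}
Put $A_i=L\cap L^\perp\fP^i$, so that $h(A_i,A_j)\subset\fP^{\max(i,j)}$. By \eqref{ord} the following are lattices:
\begin{align*}
B_i&=\{w\in A_i:\ord w\ge i\},& C_i&=\{w\in A_i:\ord w\ge i-1\},\\
Y_i&=\{w\in B_i:h(B_i,w)\subset\fP^{i+1}\},& Z_i&=\{w\in Y_i:\ord w\ge i+1\}.
\end{align*}
The definitions give
\[
B_i\supset C_{i+1}\supset B_{i+1}\supset C_i\pi\supset B_i\pi,\qquad
Z_i\supset B_{i+1}+B_{i-1}\pi,\qquad B_i\cap L\pi=C_{i-1}\pi .
\]
We obtain $\sE$-vector spaces and integers
\[
V_i=B_i/Z_i,\quad D_i=Y_i/Z_i,\quad W_i=C_i/B_i,\quad
b_i=\dim_\sE B_i/(B_i\cap L\pi),\quad c_i=\dim_\sE W_i .
\]
The maps $w\mapsto w$ and $w\mapsto w\pi$ induce injections
\begin{equation}\label{emb}
D_{i-1}\longleftarrow W_i\longrightarrow D_{i+1}.
\end{equation}
All the above lattices equal $L$ for $i\ll0$ and $L^\perp\fP^i$ for $i\gg0$. So almost all $V_i$ and $W_i$ vanish.

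\begin{Lem}\label{descent}
These lattices commute with unramified extension $A\to R$.
\end{Lem}
\begin{proof}
We may assume that $R$ is Galois over $A$. The defining conditions, written with $\fP^i_R$ and $\Lambda_R$, cut out a Galois-stable $R$-submodule of $L_R$. Its invariants form the original lattice. Now apply Galois descent.
\end{proof}

A \emph{space of level $i$} is a finite-dimensional $\sE$-space $W$ with a form $(h,q)=[s]$, where $s$ takes values in $\sE_i$ and $q$ in $\sE_i/\Lambda_i$. Its \emph{defect} $D$ is the radical of $h$. The map $q$ is additive on $D$, and we call $W$ \emph{regular} if $q$ is injective on $D$. In that case $q$ is also injective on $D\otimes\kappa_s$, by Galois descent. A regular space can have $D\neq0$ only if $\operatorname{char}\kappa=2$, since $4q(w)=q(2w)=2q(w)$ on $D$.

The space $V_i$ is regular of level $i$, with defect $D_i$. The space $W_i$ is regular of level $i-1$, and it equals its defect.

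\section{The construction of the smooth model}

\subsection{Main construction}
For $x\in\End_E(V)$, let $x^\dagger$ be its adjoint for $h$, and let $\partial x$ be the form defined by $(u,w)\mapsto h(u,xw)$. We write $Q'\circ x$ for the pullback of a form $Q'$. Expanding and using $[S]=[\epsilon S^*]$ gives
\begin{equation}\label{polar}
Q\circ(x+y)=Q\circ x+Q\circ y+\partial(x^\dagger y),\qquad (\partial x)\circ y=\partial(y^\dagger xy).
\end{equation}
Put $\rho(x)=Q\circ(1+x)-Q=\partial x+Q\circ x$ and $x\star y=x+y+xy$.

\begin{Def}
An $A$-lattice $T\subset\End_E(V)$ is \emph{admissible} if $T^\dagger=T$, $TT\subset T$, and $Q\circ x\in\partial T$ for all $x\in T$. An \emph{ideal} of $T$ is an admissible lattice $I\subset T$ with $TI\subset I$.
\end{Def}

By \eqref{polar}, the condition on $Q\circ x$ need only be checked on additive generators. For admissible $T$, the map $\rho:T\to\partial T$ is a morphism of affine spaces over $A$. Let $G(T)$ be its zero scheme. For an ideal $I\supset\varpi T$, let $G(T/I)$ be the zero scheme of the induced morphism $\rho:T/I\to\partial T/\partial I$ over $\kappa$. Thus $G(T/\varpi T)$ is the special fiber of $G(T)$.

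\begin{Prop}\label{smooth}
$G(T)$ and $G(T/I)$ are smooth affine group schemes under $\star$, and their Lie algebras are the kernels of $\partial$. The map $x\mapsto1+x$ identifies the generic fiber of $G(T)$ with $G$.
\end{Prop}
\begin{proof}
The hermitian part of $\partial z$ is $h(u,(z+z^\dagger)w)$. So $t(\partial z)=z+z^\dagger$ defines a linear map $t:\partial T\to T$. We have
\[
\rho(x\star y)=\rho(y)+\rho(x)\circ(1+y),\qquad t(\rho(x))=x^\dagger\star x .
\]
These are identities of polynomial maps over $A$. They persist modulo $I$ and after any base change.

The first identity shows that the zeros of $\rho$ are closed under $\star$. If $\rho(x)=0$, then $x^\dagger\star x=0$. A one-sided inverse in a module-finite algebra is two-sided, so $x\star x^\dagger=0$. The first identity now gives $\rho(x^\dagger)=0$. Thus we have a group scheme.

By \eqref{polar}, the derivative of $\rho$ at a zero $x$ is $z\mapsto\partial((1+x^\dagger)z)$. It is surjective because $1+x^\dagger$ is invertible. Smoothness follows from the Jacobian criterion. The remaining assertions are immediate.
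\end{proof}

\subsection{Construction of $T$}
For $w,w'\in V$ and $c\in E$, let $\la w,c,w'\ra$ be the endomorphism $u\mapsto wc\,h(w',u)$. If $a\in E$ represents $q(w)$, then
\begin{equation}\label{tensor}
\begin{gathered}
x\la w,c,w'\ra=\la xw,c,w'\ra,\qquad \la w,c,w'\ra^\dagger=\la w',\epsilon\bar c,w\ra,\\
Q\circ\la w,c,w'\ra=\partial\la w',\epsilon\bar cac,w'\ra .
\end{gathered}
\end{equation}
Given a basis $(w_k)$ of $V$, we can write $x=\sum\la w_k,X_{kl},w_l\ra$ uniquely. We call $X$ the \emph{tensor matrix} of $x$. If $Q=[S]$ and $H=S+\epsilon S^*$, the usual matrix of $x$ is $XH$, and $\partial x=[\epsilon H^*XH]$. We may therefore identify $\partial x$ with $[X]$. Then $xy$, $x^\dagger$ and $\rho(x)$ become
\begin{equation}\label{matrix}
XHY,\qquad \epsilon X^*,\qquad [X+\epsilon X^*SX].
\end{equation}

For lattices $M,M'$ in $V$, let $\la M,M'\ra_i$ be the group generated by the $\la w,c,w'\ra$ with $w\in M$, $c\in\fP^{-i}$, $w'\in M'$. Note that $\la M\pi,M'\ra_i=\la M,M'\pi\ra_i=\la M,M'\ra_{i-1}$. From now on,
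\[
T_i=\la B_i,B_i\ra_i,\qquad T=\sum_{i\in\Z}T_i .
\]
Since $h(B_j,B_i)\subset\fP^{\max(i,j)}$, we have $T_jB_i\subset B_j\fP^{\max(0,i-j)}$. Hence
\begin{equation}\label{action}
T_iB_i\subset B_i,\qquad T_iZ_i\subset B_i\pi,\qquad T_jB_i\subset B_{i+1}+B_{i-1}\pi\subset Z_i\quad(j\ne i).
\end{equation}
Taking $i\ll0$ shows that $T\subset\End_B(L)$, so $T$ is a lattice. It is admissible by \eqref{tensor} and \eqref{action}.

\subsection{The smooth affine group scheme $\underline G$}

\begin{Thm}\label{model}
The scheme $\underline G=G(T)$ is a smooth affine model of $G$. For every unramified extension $R$ of $A$, the group $\underline G(R)$ is the isometry group of $(L_R,Q)$.
\end{Thm}

These properties characterize $\underline G$; see \cite[1.7]{BT1} or \cite[Proposition 3.7]{GY}.

\begin{proof}
If $x\in\underline G(R)$, then $1+x$ and its inverse $1+x^\dagger$ are isometries preserving $L_R$. Conversely, let $1+x$ be an isometry of $L_R$. We must show that $x\in T_R$.

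Regard $L_R$ as a free $B$-module, with the nondegenerate $E$-valued pairing $h_0=(1\otimes\Tr_{R/A})\circ h$. Let $(a_j)$ and $(a_j')$ be dual bases of $R$ for the trace. Then
\begin{equation}\label{trace}
\sum_j a_ja_j'=1,\qquad h(w,u)=\sum_ja_jh_0(w,a_j'u).
\end{equation}
By the Smith normal form over $B$, there are $B$-bases $(u_k)$ and $(u_k')$ of $L_R$ with $h_0(u_k',xu_l)=\delta_{kl}s_k$ for some $s_k\in E$.

Suppose that $s_k\ne0$, and put $i=v(s_k)$. Then $h_0(L_R,xu_k)\subset\fP^i$, so $h(L_R,xu_k)\subset\fP^i_R$ by \eqref{trace}. Since $1+x$ is an isometry, $q(xu_k)=-h(u_k,xu_k)$. Lemma \ref{descent} now gives $xu_k\in(B_i)_R$. The same argument for the isometry $1+x^\dagger$ gives $x^\dagger u_k'\in(B_i)_R$.

By evaluating on the $u_l$ we see that
\[
xu=\sum_{s_k\neq0}(xu_k)\,s_k^{-1}\,h_0(x^\dagger u_k',u)\qquad(u\in L_R).
\]
As $x$ is $R$-linear, $xu=\sum_j a_jx(a_j'u)$. So \eqref{trace} yields $x=\sum_{s_k\ne0}\la xu_k,s_k^{-1},x^\dagger u_k'\ra\in T_R$.
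\end{proof}

\section{The special fiber of the smooth integral model}

Let $\tilde G$ be the special fiber of $\underline G$. A smooth connected unipotent $\kappa$-group is \emph{split} if it is a successive extension of copies of $\mathbb G_a$, and \emph{wound} if every morphism from $\mathbf A^1_\kappa$ to it is constant. A smooth connected affine $\kappa$-group is \emph{pseudo-reductive} if it has no nontrivial smooth connected unipotent normal $\kappa$-subgroup.

\subsection{The groups attached to the residual spaces}
Let $M\supset Z\supset M\pi$ be lattices such that $h(M,M)\subset\fP^i$ and $h(M,Z)\subset\fP^{i+1}$, with $\ord\ge i$ on $M$ and $\ord\ge i+1$ on $Z$. Then $W=M/Z$ is a space of level $i$. The spaces $V_i$, $W_i$ and their subspaces all arise in this way.

By \eqref{tensor}, $\la M,M\ra_i$ is admissible and $\la M,Z\ra_i+\la Z,M\ra_i$ is an ideal in it. Let $\Gamma(W)$ be the smooth $\kappa$-group attached to the quotient by Proposition \ref{smooth}. Choose a basis of $M$ adapted to $Z$, and let $S$ and $H$ now denote the Gram matrices of $W$. With $m=\dim_\sE W$, formula \eqref{matrix} gives
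\begin{equation}\label{Gamma}
\Gamma(W)=\{X\in \mathrm M_m(\sE_{-i}):[X+\epsilon X^*SX]=0\},\qquad X\star Y=X+Y+XHY .
\end{equation}
Here the diagonal coordinates are taken modulo $\Lambda_{-i}$. So $\Gamma(W)$ depends only on $W$, and it has dimension $g_i(m)$. A subspace of $W$ gives a closed subgroup, consisting of the matrices supported on the corresponding block. Let $\Is(W)$ be the $\kappa$-group scheme of isometries of $W$ that are the identity on the defect.

Suppose that $W$ is regular. We describe these groups over $\kappa_s$ by hermitian Morita equivalence \cite[I.9]{K}. The ring $\sE\otimes\kappa_s$ is a product of matrix algebras over finite purely inseparable extensions $K$ of $\kappa_s$. Its simple modules $P$ correspond to the embeddings $\kappa_0\to\kappa_s$, so the Galois group permutes them transitively. The sesquilinear maps $P\times P'\to\sE_i\otimes\kappa_s$ vanish unless $P'$ is the dual of $P$, in which case they form a line over $K$. Write $W\otimes\kappa_s=\bigoplus_P W_P\otimes_KP$. There are two possibilities.
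\begin{itemize}
\item[(i)] No $P$ is self-dual. Then $q$ vanishes on simple submodules, so the defect is zero. The group $\Gamma(W)=\Is(W)$ becomes a product of groups $\Res_{K/\kappa_s}\mathrm{GL}(W_P)$.
\item[(ii)] Every $P$ is self-dual. Then each $W_P$ is a regular space over $K$, for a sign $\epsilon'$ and a form parameter $\Lambda'\subset K$. The involution of $K$ is trivial because $K/\kappa_s$ is purely inseparable. The groups $\Gamma(W)$ and $\Is(W)$ become $\prod_P\Gamma(W_P)$ and $\prod_P\Is(W_P)$.
\end{itemize}
We call $i$ \emph{orthogonal} if (ii) holds with $\Lambda'=0$, so that the $W_P$ are quadratic spaces. This depends only on $(E,\Lambda,\epsilon)$, the involution, and $i$ mod $2$. If $\sE$ is commutative, $i$ is orthogonal exactly when $\Lambda_i=0$.

\begin{Prop}\label{residual}
Let $W$ be regular of level $i$, with defect $D$.
\begin{enumerate}
\item[a)] $\Gamma(D)$ is killed by $2$, and $X\mapsto1+XH$ gives a central extension
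\[
1\to\Gamma(D)\to\Gamma(W)\to\Is(W)\to1 .
\]
In particular, $\Is(W)$ is smooth.
\item[b)] For any subspace $D'\subset D$, every morphism $\mathbf A^1_\kappa\to\Gamma(D)/\Gamma(D')$ is constant.
\item[c)] $\Is(W)^\circ$ is pseudo-reductive.
\item[d)] If $i$ is not orthogonal, $\Gamma(W)$ is connected. If $i$ is orthogonal and $W\ne0$, then $\pi_0\Gamma(W)=\Res_{\kappa_0/\kappa}\Z/2\Z$, and the inclusion of any nonzero regular subspace induces an isomorphism on $\pi_0$.
\end{enumerate}
\end{Prop}

\begin{proof}
a) Choose a complement of $D$, so that $S=\operatorname{diag}(S_0,S_1)$ and $H=\operatorname{diag}(H_0,0)$ with $H_0$ invertible. A matrix $Y$ supported on the block of $D$ satisfies $YH=HY=0$. So for every $X$,
\begin{equation}\label{additive}
X\star Y=Y\star X=X+Y,\qquad \rho(X+Y)=\rho(X)+\rho(Y).
\end{equation}
Thus $\Gamma(D)$ is central and killed by $2$. On the block of $D$, the map $\rho$ is a homomorphism of vector groups with surjective derivative. It is therefore smooth and surjective, and hence surjective on $\kappa_s$-points.

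Giving an endomorphism $g=1+XH$ that fixes $D$ is the same as giving the blocks $X_{00}$ and $X_{10}$. We have $[g^*Sg]-[S]=[\epsilon H^*(X+\epsilon X^*SX)H]$. So the $(0,0)$-block of equation \eqref{Gamma} says exactly that $g$ is an isometry. The other blocks are
\[
(1+\epsilon X_{00}^*H_0)X_{01}=-\epsilon X_{10}^*,\qquad
[X_{11}+\epsilon X_{11}^*S_1X_{11}]=-[\epsilon X_{01}^*S_0X_{01}].
\]
The matrix $1+\epsilon X_{00}^*H_0$ is the adjoint of $g$ on $W/D$, so it is invertible. The first equation therefore determines $X_{01}$. The solutions of the second form a torsor under $\Gamma(D)$. This proves a).

b) Extend a basis of $D'$ to a basis of $D$. The equations of $\Gamma(D)$ are $X_{kl}=-\epsilon\bar X_{lk}$ for $k\neq l$, and
\begin{equation}\label{wound}
X_{ll}+\epsilon q(X_l)=0\quad\text{in }\sE_{-i}/\Lambda_{-i},
\end{equation}
where $X_l\in D\otimes\sE_{-i}$ is the $l$-th column. Project onto the columns indexed by the basis vectors outside $D'$. This homomorphism has kernel $\Gamma(D')$, so it embeds $\Gamma(D)/\Gamma(D')$ in a vector group.

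A morphism from $\mathbf A^1_\kappa$ now gives polynomial columns $X_l(t)$ satisfying \eqref{wound}. Suppose that one has degree $d\ge1$ and leading coefficient $w$. The coefficient of $t^{2d}$ in \eqref{wound} gives $q(w)=0$, which contradicts regularity.

For c) and d) we work over $\kappa_s$. In case (i) the group is connected and pseudo-reductive \cite[Proposition 1.1.10]{CGP}. In case (ii) we treat one factor at a time, and write $W,\epsilon$ for $W_P,\epsilon'$.

c) The group $\Is(W)(\kappa_s)$ acts faithfully on $W/D$. Indeed, if $gu-u\in D$, then $q(gu-u)=q(gu)-q(u)=0$, so $gu=u$.

If $q(w)$ has a representative $a\ne0$, then $u\mapsto u-wa^{-1}h(w,u)$ lies in $\Is(W)$. Such $w$ form a dense open subset of the $K$-space $W$, if $W\neq0$. A nonzero invariant $K$-subspace of $W/D$ contains every such $w$ that is not orthogonal to it, so it is all of $W/D$. Thus the action is irreducible, and $\Is(W)(\kappa_s)$ has no nontrivial normal subgroup of unipotent elements. A smooth $\kappa_s$-group with only one rational point is trivial, so c) follows.

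d) Let $\Omega_t$ be the $\kappa_s$-variety of pairs
\[
(\phi,\chi)\in\mathrm M_{m\times t}(K)\times\mathrm{GL}_t(K)\quad\text{with}\quad[\chi]=[\phi^*S\phi].
\]
It is open in an affine space, because $\chi-\phi^*S\phi$ is an arbitrary alternating matrix. For $X=-\phi\chi^{-1}\phi^*$ and $\psi=\chi^{-1}\phi^*$, we have
\[
X+\epsilon X^*SX=\psi^*(\epsilon\phi^*S\phi-\chi^*)\psi .
\]
So this $X$ defines a morphism $\Omega_t\to\Gamma(W)$.

Conversely, let $X\in\Gamma(W)(\kappa_s)$ have rank $t$. The relation $X\star\epsilon X^*=0$ shows that $X$ and $X^*$ have the same column space. Hence $X=-\phi\chi^{-1}\phi^*$ with $\phi$ injective, and the displayed identity shows that $(\phi,\chi)\in\Omega_t$.

We can add zero columns to $\phi$, and an invertible alternating block to $\chi$, without changing $X$. Such blocks exist in size $2$, and also in size $1$ if $\Lambda'\ne0$. So two points whose ranks have the same parity lie in the same component, and $\Gamma(W)$ is connected if $\Lambda'\ne0$.

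If $\Lambda'=0$, embed $W$ in a hyperbolic quadratic space $W'$ over $K$. Then $\Gamma(W)$ maps to $\Res_{K/\kappa_s}\mathrm O(W')$. Points of rank one exist because $q\ne0$. They map to reflections, which have nontrivial Dickson invariant. So there are exactly two components, distinguished by the parity of the rank. This description is compatible with subspaces and with the Galois action on the factors, which proves d).
\end{proof}

\subsection{The split unipotent part}
Put $T_i^+=\la B_i,Z_i\ra_i+\la Z_i,B_i\ra_i$ and $T^+=\sum_iT_i^+$. Then $\Gamma(V_i)=G(T_i/T_i^+)$. By \eqref{tensor} and \eqref{action}, $T^+$ is an ideal of $T$ containing $\varpi T$, and
\begin{equation}\label{orth}
T_jT_i\subset T^+\qquad(j\ne i).
\end{equation}

\begin{Lem}\label{filtration}
There are ideals $T^+=I_1\supset I_2\supset\cdots$ of $T$ such that $I_k\subset\varpi^dT$ for any given $d$ and all large $k$, and
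\[
I_1I_k\subset I_{k+1},\qquad Q\circ x\in\partial I_{k+1}\quad(x\in I_k).
\]
\end{Lem}
\begin{proof}
By \eqref{action}, $T^+B_i\subset Z_i$ and $TZ_i\subset B_{i+1}+L\pi$. Now $B_i=L$ for $i\ll0$, and $B_i\subset L\pi$ for $i\gg0$. So a power of $T^+$ maps $L$ into $L\pi$. Hence $T^+$ acts nilpotently on each $n$-dimensional space $B_i/B_i\pi$, and $(T^+)^nB_i\subset B_i\pi$.

Put $p=n+1$, and define decreasing chains of $T$-stable lattices by
\[
B_i^0=B_i,\qquad B_i^a=(T^+)^{a-1}Z_i+B_i\pi\quad(1\le a\le p),\qquad B_i^{a+p}=B_i^a\pi .
\]
Then $T^+B_i^a\subset B_i^{a+1}$. Let
\[
I_k=\sum_i\ \sum_{a+b=k}\la B_i^a,B_i^b\ra_i .
\]
All assertions are clear except the one on $Q\circ x$. By \eqref{polar} it suffices to treat $x=\la w,c,w'\ra$ with $w\in B_i^a$, $w'\in B_i^b$ and $c\in\fP^{-i}$.

If $\ord w\ge i+j$ with $j\ge0$, then \eqref{tensor} gives $Q\circ x\in\partial I_{2b+jp}$. For $a=0$ take $j=0$; then $2b=2k>k$. For $a>0$ write $a=tp+a'$ with $0\le a'<p$. If $a'>0$, then $w\in Z_i\pi^t$ and $\ord w\ge i+2t+1$. If $a'=0$, then $t\ge1$ and $\ord w\ge i+2t$. In both cases we may take $j=t+1$. Then $jp>a$, so $2b+jp>k$.
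\end{proof}

\subsection{The maximal quasi-reductive quotient}
Put
\[
\Theta_i=\la C_i,C_i\ra_{i-1}=\la C_i\pi,C_i\pi\ra_{i+1},\qquad
\Theta_i^+=\la B_i,C_i\ra_{i-1}+\la C_i,B_i\ra_{i-1}.
\]
Then $\Gamma(W_i)=G(\Theta_i/\Theta_i^+)$. The inclusions $\Theta_i\subset T_{i\pm1}$ induce the embeddings $\Gamma(W_i)\to\Gamma(D_{i\pm1})$ that correspond to \eqref{emb}. Also put $T_{<i}=\sum_{j<i}T_j$ and
\[
J_i=\la B_{i-1},B_i\ra_{i-1}+\la B_i,B_{i-1}\ra_{i-1},\qquad T_i^-=J_i+\Theta_{i-1}.
\]
Since $B_i\subset Z_{i-1}$ and $B_{i-1}\pi\subset Z_i$, we have $J_i\subset T_{i-1}^+\cap T_i^+$. For $A$-lattices $M\supset M'$, let $[M:M']$ be the length of $M/M'$. We extend this additively to arbitrary pairs of lattices.

\begin{Lem}\label{relations}
We have $T_i\cap T_{<i}=T_i^-$ and $\partial T_i\cap\partial T_{<i}=\partial T_i^-$. Moreover,
\[
[T_i:T_i^-]-[\partial T_i:\partial T_i^-]=g_i(b_i)+rb_ic_{i-1}.
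\]
\end{Lem}

The proof is given in Appendix A. Embed $\Gamma(W_i)$ diagonally in $\Gamma(D_{i-1})\times\Gamma(D_{i+1})$, and define
\[
\overline G=\Big(\prod_i\Gamma(V_i)\Big)\Big/\Big(\prod_i\Gamma(W_i)\Big),\qquad
U=\Big(\prod_i\Gamma(D_i)\Big)\Big/\Big(\prod_i\Gamma(W_i)\Big).
\]

\begin{Thm}\label{fiber}
\begin{enumerate}
\item[a)] There is a smooth surjective homomorphism $\tilde G\to\overline G$ whose kernel is the largest split unipotent normal subgroup of $\tilde G$. As a $\kappa$-variety, $\tilde G$ is the product of $\overline G$ and an affine space.
\item[b)] There is a central extension
\[
1\to U\to\overline G\to\prod_i\Is(V_i)\to1 .
\]
The group $U$ is smooth and killed by $2$, and $U^\circ$ is wound of dimension
\[
\sum_i\big(g_i(\dim_\sE D_i)-g_i(c_{i+1})\big).
\]
The maximal pseudo-reductive quotient of $\tilde G^\circ$ is $\prod_i\Is(V_i)^\circ$.
\item[c)] $\pi_0(\tilde G)\cong(\Res_{\kappa_0/\kappa}\Z/2\Z)^\gamma$, where $\gamma$ is the number of orthogonal $i$ with $V_i\ne0$ and $W_{i+1}=0$.
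\end{enumerate}
\end{Thm}

\begin{proof}
\emph{Step 1: the kernel of $\tilde G\to G(T/T^+)$.} Replace each ideal $I_k$ of Lemma \ref{filtration} by $I_k+\varpi T$. The two displayed properties in that lemma persist, and now $I_k=\varpi T$ for large $k$.

Let $R$ be a $\kappa$-algebra, and lift a point of $G(T/I_k)(R)$ to $x\in(T/I_{k+1})_R$. Then $\rho(x)\in(\partial I_k/\partial I_{k+1})_R$. For $y\in(I_k/I_{k+1})_R$ we get
\[
\rho(x\star y)=\rho(y)+\rho(x)\circ(1+y)=\partial y+\rho(x),
\]
and we can choose $y$ so that this vanishes. So $G(T/I_{k+1})\to G(T/I_k)$ is surjective on all $R$-points, and it has a section as a morphism of varieties. Its kernel is the vector group $\ker\partial\subset I_k/I_{k+1}$. By induction, $\tilde G\to G(T/T^+)$ has a split unipotent kernel, and $\tilde G$ is the product of $G(T/T^+)$ and an affine space.

\emph{Step 2: a presentation of $T/T^+$.} We claim that
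\begin{equation}\label{exact}
0\to\bigoplus_i\Theta_i/\Theta_i^+\xrightarrow{\ \iota\ }\bigoplus_iT_i/T_i^+\xrightarrow{\ \Sigma\ }T/T^+\to0
\end{equation}
is exact, and remains so when $\partial$ is applied to every lattice in it. Here $\Sigma$ is the sum, and $\iota$ sends $y\in\Theta_i$ to $y$ in position $i-1$ and $-y$ in position $i+1$.

By \eqref{emb}, each of these two components is the inclusion of a matrix block. Looking at the largest index therefore shows that $\iota$ is injective. Clearly $\Sigma$ is surjective and $\Sigma\iota=0$.

An element of $\ker\Sigma$ has a finitely supported representative $(x_j)$ with $\sum x_j=0$. Let $i$ be its largest index. By Lemma \ref{relations}, $x_i=z+y$ with $z\in J_i$ and $y\in\Theta_{i-1}$. Move $z$ to position $i-1$; this does not change the class of $(x_j)$. Move $y$ to position $i-2$; this changes the class by $\iota(y)$. After finitely many steps the support lies where $V_j=0$, and the class is zero. This proves exactness. The argument for $\partial$ is identical.

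\emph{Step 3: $G(T/T^+)\cong\overline G$.} By \eqref{orth} and \eqref{polar}, $\Sigma$ is a ring homomorphism and commutes with $\rho$. So it induces a homomorphism $\prod\Gamma(V_i)\to G(T/T^+)$. By \eqref{additive}, $\iota$ also commutes with $\rho$. Step 2 then shows that the scheme-theoretic kernel is $\prod\Gamma(W_i)$.

Lift a $\kappa_s$-point of $G(T/T^+)$ to a point $x$ of $\bigoplus T_i/T_i^+$. By Step 2, $\rho(x)=\iota(z)$ for some $z$. By the proof of Proposition \ref{residual}.a), there is a $\kappa_s$-point $y$ of $\bigoplus\Theta_i/\Theta_i^+$ with $\rho(y)=-z$. Then $x+\iota(y)$ is a lift that lies in $\prod\Gamma(V_i)$. Since $G(T/T^+)$ is smooth, it is the quotient $\overline G$.

\emph{Step 4: the radicals.} Proposition \ref{residual}.a) gives the central extension in b), and the dimension of $U$ follows from \eqref{Gamma}. Filter $U$ by the images of the groups $\prod_{j\le i}\Gamma(D_j)$. The successive quotients are the $\Gamma(D_i)/\Gamma(W_{i-1})$. By Proposition \ref{residual}.b), every morphism $\mathbf A^1_\kappa\to U$ is therefore constant.

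The kernel of $\tilde G\to\prod\Is(V_i)$ is smooth and unipotent. By Proposition \ref{residual}.c), it contains every smooth connected unipotent normal subgroup of $\tilde G$. So its identity component is the unipotent $\kappa$-radical. A split unipotent normal subgroup of $\tilde G$ thus maps into $U$, where its image is trivial. This proves a).

\emph{Step 5: the components.} The group $\pi_0(\tilde G)=\pi_0(\overline G)$ is the cokernel of $\prod\pi_0\Gamma(W_i)\to\prod\pi_0\Gamma(V_i)$. Take as vertices the orthogonal $i$ with $V_i\ne0$, and join $i$ to $i+2$ when $W_{i+1}\ne0$. By Proposition \ref{residual}.d), each vertex contributes one copy of $\Res_{\kappa_0/\kappa}\Z/2\Z$, and each edge identifies two copies. The graph is a union of paths, and $\gamma$ counts their right endpoints. This proves c).

In the same way, $\pi_0(U)$ has one copy for each path whose vertices satisfy $D_i\ne0$. Every vertex on an edge satisfies this condition, so $\pi_0(U)\to\pi_0(\overline G)$ is injective. Hence $U\cap\overline G^\circ=U^\circ$. The quotient of $\tilde G^\circ$ by its unipotent $\kappa$-radical is therefore $\prod\Is(V_i)^\circ$, which completes b).
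\end{proof}

\begin{Rmk}\label{roots}
By \eqref{action}, the map $\tilde G\to\Is(V_i)$ is induced by the action of isometries on $B_i/Z_i$. We describe its target when $\operatorname{char}\kappa=2$ and $E/F$ is a ramified separable quadratic extension, with its usual involution.

Here $K=\sE\otimes\kappa_s$ is a separably closed field, and $h$ is alternating on $V_i$. So $V_i\otimes\kappa_s$ is the sum of its defect and $m$ hyperbolic planes, where $2m=\dim_\sE V_i/D_i$. The Lie algebra of $\Is(V_i)$ consists of the alternating matrices modulo the block of $D_i$. The diagonal torus $\mathbb G_m^m$ has zero weight space $\operatorname{Lie}\Res_{K/\kappa_s}\mathbb G_m^m$, so it is a maximal torus. Its other weights $\pm e_k\pm e_l$, $\pm2e_k$ and $\pm e_k$ have multiplicities $r$, $\lambda_i$ and $rd$ respectively, where $d=\dim_\sE D_i$. For $m\geq1$ this gives the following table.
\[
\begin{array}{l|c|c|c|c}
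\text{residue extension}&\lambda_i&d&\Is(V_i)&\text{multiplicities}\\ \hline
\text{trivial}&1&0&\mathrm{Sp}_{2m}&1,\ 1,\ 0\\
\text{trivial}&0&0&\mathrm O_{2m}&1,\ 0,\ 0\\
\text{trivial}&0&\geq1&\text{type }B_m&1,\ 0,\ d\\
\text{inseparable}&1&0&\text{type }C_m&2,\ 1,\ 0\\
\text{inseparable}&1&\ge1&\text{type }BC_m&2,\ 1,\ 2d
\end{array}
\]
The groups in the third row are those of \cite[Chapter 7]{CP}; they are reductive only for $d=1$. If the residue extension is inseparable, no index is orthogonal. In that case $\tilde G$ is connected for every lattice.
\end{Rmk}

\subsection{Lattice chains}
Let $(L^a)_{a\in\Z}$ be lattices in $V$ with $L^{a+1}\subset L^a$ and $L^{a+m}=L^a\pi$. Their common stabilizer in $G(F)$ is the stabilizer of a norm on $V$, and the stabilizers of points of the building in \cite{BT2} are of this kind. We reduce this case to that of one lattice by a tame extension.

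By repeating terms, we may assume that $m$ is a prime which is invertible in $A$ and does not divide $2[E:F]$. Then $m$ is prime to $e=v(\varpi)$. Put $F'=F(\tau)$ with $\tau^m=\varpi$. The rule
\[
\sum_{0\le k<m}a_k\tau^k\longmapsto\min_k\,(mv(a_k)+ke)
\]
is a valuation on $E'=E\otimes_FF'$, because the terms have distinct values mod $m$. So $E'$ is a division algebra with residue ring $\sE$. The module
\[
L'=\bigoplus_{0\le k<m}L^{-ke}\tau^k
\]
is a lattice over its valuation ring. In this subsection $T$, $V_i$, $W_i$, etc.\ refer to $L'$.

All these objects are $\Z/m\Z$-graded by the exponent of $\tau$. Indeed, by Lemma \ref{descent} we may adjoin the $m$-th roots of unity, and the grading then comes from automorphisms of the data. Let $T^0\subset\End_E(V)$ be the part of $T$ of degree $0$.

Write $V_i=\bigoplus_aV_{i,a}$. The values of the form on $V_i$ lie in a single degree $\delta_i$. So $h$ pairs $V_{i,a}$ only with $V_{i,\delta_i-a}$, and $q$ vanishes on $V_{i,a}$ unless $2a=\delta_i$. Let $V_i^\flat$ be the unique piece with $2a=\delta_i$. Regularity gives $D_i\subset V_i^\flat$.

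\begin{Thm}\label{chains}
$G(T^0)$ is a smooth affine model of $G$. Its points over an unramified extension $R$ are the isometries that preserve every $L^a_R$. The quotient of its special fiber by the largest split unipotent normal subgroup is
\[
\prod_{i,\,a}\mathrm{GL}_\sE(V_{i,a})\ \times\ \Big(\prod_i\Gamma(V_i^\flat)\Big)\Big/\Big(\prod_i\Gamma(W_i)\Big),
\]
where $a$ runs over one member of each pair $\{a,\delta_i-a\}$ with $2a\ne\delta_i$.
\end{Thm}
\begin{proof}
The lattice $T^0$ is admissible, since $\partial T^0$ is the part of $\partial T$ of degree $0$. An isometry of $V_R$ preserves $L'_R$ if and only if it preserves all $L^a_R$, because $e$ is prime to $m$. So the first two assertions follow from Proposition \ref{smooth} and Theorem \ref{model}.

Now take parts of degree $0$ in Lemma \ref{filtration} and in \eqref{exact}. The spaces $\Theta_i/\Theta_i^+$ lie entirely in degree $0$, since $D_{i-1}\subset V_{i-1}^\flat$. Steps 1 and 3 of the proof of Theorem \ref{fiber} then apply, with $\Gamma(V_i)$ replaced by its subgroup of matrices of degree $0$.

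These matrices are block diagonal for the orthogonal decomposition of $V_i$ into $V_i^\flat$ and the spaces $V_{i,a}\oplus V_{i,\delta_i-a}$. The first block gives $\Gamma(V_i^\flat)$. Each other block has no defect, so it gives the group of graded isometries, which is $\mathrm{GL}_\sE(V_{i,a})$. These linear groups are pseudo-reductive. Step 4 therefore shows that the kernel is the largest split unipotent normal subgroup.
\end{proof}

\section{Comparison of volume forms and final formulas}

We return to a single lattice $L$. Let $\mathcal H_L$ be the $A$-lattice of forms $[s]$ with $s(L,L)\subset B$. Fix any $A$-lattice $\mathcal H'$ in the space of forms. For hermitian lattices, the choice in \cite{GY,C1} is the lattice of $B$-valued hermitian forms on $L$. Then $[\mathcal H':\mathcal H_L]=n\,[A:\Tr_{E/F}B]$.

Let $\omega_M$ and $\omega_H$ generate the translation-invariant top degree forms on $\End_B(L)$ and $\mathcal H'$. As in \cite[Section 3]{GY}, put $\omega^{\mathrm{ld}}=\omega_M/\rho^*\omega_H$ on $G$. The same construction with $T$ and $\partial T$ gives a form $\omega^{\mathrm{can}}$. It generates the top degree differentials on $\underline G$, because $\rho$ is smooth along $\underline G$. Up to a unit,
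\[
\omega^{\mathrm{ld}}=\varpi^{-N}\omega^{\mathrm{can}},\qquad N=[\mathcal H':\partial T]-[\End_B(L):T].
\]

Let $\mathbb L$ be the class of $\mathbf A^1$ in the Grothendieck ring $K_0(\mathrm{Var}_\kappa)$. Following the formula for the integral of a volume form over a smooth model \cite{LS}, we define the \emph{local density} to be
\[
\beta_L=\mathbb L^{N-\dim G}[\tilde G]\ \in\ K_0(\mathrm{Var}_\kappa)[\mathbb L^{-1}].
\]
For finite $\kappa$, counting points turns this into \eqref{GYformula}. For disconnected $G$, the convention of \cite{GY} divides further by $[G:G^\circ]$.

\begin{Thm}\label{density}
Let $\Delta=[L^\perp:L]/r$. The local density of $(L,Q)$ is
\[
\beta_L=\mathbb L^{N-\dim\overline G}\,[\overline G],
\]
where $\overline G$ is the central product of Theorem \ref{fiber} and
\begin{multline*}
N=[\mathcal H':\mathcal H_L]+(r-\lambda_0-\lambda_1)\Delta\\
+\sum_{i>0}g_i(b_i)+\sum_{i\le0}\big(g_i(b_i)-g_i(n)\big)+r\sum_ib_ic_{i-1}.
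\end{multline*}
\end{Thm}

\begin{proof}
The first formula follows from Theorem \ref{fiber}.a). For a lattice $M\subset\End_E(V)$, put
\[
\nu(M)=[\mathcal H_L:\partial M]-[\End_B(L):M].
\]
Then $N=[\mathcal H':\mathcal H_L]+\nu(T)$.

Choose a basis $(w_k)$ of $L$ such that $(w_k\pi^{-j_k})$ is a basis of $L^\perp$. Then $\Delta=\sum j_k$. We have $\End_B(L)=\la L,L^\perp\ra_0$ and $\mathcal H_L=\partial\la L^\perp,L^\perp\ra_0$. Counting matrix entries and the coordinates \eqref{coords} gives
\[
\nu(\la L,L\ra_0)=r(n-1)\Delta+(2r-\lambda_0-\lambda_1)\Delta-rn\Delta=(r-\lambda_0-\lambda_1)\Delta .
\]
The same count gives $\nu(\la L,L\ra_i)-\nu(\la L,L\ra_{i-1})=g_i(n)$. By Lemma \ref{relations},
\[
\nu(T_{<i+1})-\nu(T_{<i})=g_i(b_i)+rb_ic_{i-1}.
\]
Finally, $T_{<i+1}=\la L,L\ra_i$ for $i\ll0$, and $T_{<i+1}=T$ for $i\gg0$. Adding the increments gives the formula.
\end{proof}

\begin{Rmk}\label{finite}
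Suppose that $\kappa$ is finite. Since $q$ embeds $D_i$ in $\sE_i/\Lambda_i$, a nonzero $D_i$ has dimension one, and $i$ is then orthogonal. So $\Gamma(D_i)$ is finite, and Proposition \ref{residual} gives $\Gamma(V_i)\cong\Is(V_i)\times\Gamma(D_i)$. Hence
\[
\overline G\cong\prod_i\Is(V_i)\times(\Res_{\sE/\kappa}\Z/2\Z)^\beta,\qquad \beta=\sum_i(\dim_\sE D_i-c_i).
\]
The last factor has $2^\beta$ rational points, so \eqref{GYformula} is expressed by $N$, $\beta$ and the orders of finite classical groups.
\end{Rmk}

\appendix

\section{The proof of Lemma \ref{relations}}

Fix $i$, and write $b=b_i$ and $c=c_{i-1}$. We shall find coordinates on $B_i$ in which certain matrix entries are small on all of $T_{<i}$. Put
\[
P=\sum_{d\in\Z}B_{i-d}\,\fP^{\lfloor d/2\rfloor}.
\]
This is a lattice, since it lies in $L+L^\perp\fP^i$. On the summand of index $d$ we have $\ord\ge i-d+2\lfloor d/2\rfloor\ge i-1$. The values of $h$ between the summands of indices $d$ and $d'$ have valuation at least
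\[
i-\min(d,d')+\lfloor d/2\rfloor+\lfloor d'/2\rfloor\ \ge\ i-1 .
\]
By \eqref{ord}, $\ord\ge i-1$ on $P$. Since $B_{i-1}\subset P$, it follows that $C_{i-1}\cap P=B_{i-1}$. We therefore have injections
\begin{equation}\label{inj}
B_i/C_{i-1}\pi\hookrightarrow L/L\pi,\qquad C_{i-1}\pi/B_{i-1}\pi\hookrightarrow P/P\pi .
\end{equation}

Choose $B$-linear maps $\xi_1,\dots,\xi_b:L\to B$ whose reductions give coordinates on the first subspace. Choose $\xi_{b+1},\dots,\xi_{b+c}:P\to B$ whose reductions give coordinates on the second. Their restrictions to $B_i$ are linearly independent mod $\fP$, so they extend to a coordinate system $\xi_1,\dots,\xi_n$ on $B_i$. In these coordinates,
\begin{align*}
C_{i-1}\pi&=\{w\in B_i:\xi_k(w)\in\fP\text{ for }k\le b\},\\
B_{i-1}\pi&=\{w\in B_i:\xi_k(w)\in\fP\text{ for }k\le b+c\}.
\end{align*}

We use tensor matrices for the dual basis. Then $T_i=\mathrm M_n(\fP^{-i})$. Call a position $(k,l)$ \emph{critical} if $\min(k,l)\le b$ and $\max(k,l)\le b+c$. The lattice
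\[
J_i=\la B_{i-1}\pi,B_i\ra_i+\la B_i,B_{i-1}\pi\ra_i
\]
consists of the matrices in $T_i$ whose entries with $k,l\le b+c$ lie in $\fP^{1-i}$. Adding $\Theta_{i-1}=\la C_{i-1}\pi,C_{i-1}\pi\ra_i$ removes this condition when $k,l>b$. Hence
\begin{equation}\label{critical}
T_i^-=\{X\in T_i:\text{ all critical entries of $X$ lie in }\fP^{1-i}\}.
\end{equation}

Now let $d\ge1$, $w,w'\in B_{i-d}$ and $a\in\fP^{d-i}$. We have $\xi_k(w)\in B$ for $k\le b$, and $\xi_k(w)\in\fP^{-\lfloor d/2\rfloor}$ for $k\le b+c$. The same holds for $w'$. The $(k,l)$-entry of $\la w,a,w'\ra$ is $\xi_k(w)\,a\,\overline{\xi_l(w')}$. At a critical position its valuation is at least
\[
d-i-\lfloor d/2\rfloor\ \ge\ 1-i .
\]
So all critical entries of elements of $T_{<i}$ lie in $\fP^{1-i}$. By \eqref{critical}, $T_i\cap T_{<i}\subset T_i^-$. The reverse inclusion holds because $J_i\subset T_{i-1}$ and $\Theta_{i-1}\subset T_{i-2}$.

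The set of critical positions is symmetric. So the critical coordinates \eqref{coords} of an element of $\partial T_{<i}$ lie in $\fP^{1-i}$, or in $\fP^{1-i}+\Lambda$ on the diagonal. These conditions define $\partial T_i^-$ inside $\partial T_i$. Hence $\partial T_i\cap\partial T_{<i}=\partial T_i^-$.

Finally, \eqref{critical} gives
\[
[T_i:T_i^-]=r(b^2+2bc),\qquad
[\partial T_i:\partial T_i^-]=r\binom b2+rbc+(r-\lambda_i)b .
\]
The difference is $g_i(b)+rbc$. \qed

\section{Examples}

\subsection{Case 1 of \cite{C1} over an arbitrary residue field}
Suppose that $2$ is a uniformizer of $A$. Let $E=F(\sqrt{1+2u})$ with $u\in A^\times$, and let $\pi=1+\sqrt{1+2u}$. Then $\ord w=v(h(w,w))-1$, and the orthogonal indices are the odd ones. Let $L=\bigoplus_{i\ge0}L_i$ be a Jordan splitting of a hermitian lattice, with $L_i$ being $\pi^i$-modular of rank $n_i$.

We have $C_i=A_i$ for all $i$, and $B_i=A_i$ for odd $i$. For even $i$, let $\mathfrak n_i\subset\kappa$ be the set of residues of $h(w,w)/(\pi\bar\pi)^{i/2}$ for $w\in L_i$. This is a vector space over $\kappa^2$. For odd $i$ we have $Y_i=A_{i+1}+A_{i-1}\pi$. Hence
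\[
c_i=\dim_{\kappa^2}\mathfrak n_i\quad(i\text{ even}),\qquad
d_i:=\dim D_i=\dim_{\kappa^2}(\mathfrak n_{i-1}+\mathfrak n_{i+1})\quad(i\text{ odd}).
\]
Also $b_i=\sum_{j\ge i}n_j-c_i$. Take for $\mathcal H'$ the $B$-valued hermitian forms. Theorems \ref{fiber} and \ref{density} give
\[
\dim U=\sum_{i\text{ odd}}\binom{d_i}2-\sum_{i\text{ even}}\binom{c_i}2
\]
and
\[
N=\sum_{i<j}i\,n_in_j+\sum_i\left(i\binom{n_i}2+\Big(\Big\lfloor\frac i2\Big\rfloor+1\Big)n_i\right)-\sum_{i\text{ even}}\left(c_in_i-\binom{c_i}2\right).
\]
If $\kappa$ is finite, $c_i$ is $1$ or $0$ according as $L_i$ has type I or II. Together with Remark \ref{finite}, these formulas then give Theorems 4.12 and 5.2 of \cite{C1}.

In contrast, let $L$ be diagonal, with unit entries whose residues are linearly independent over $\kappa^2$. The only nonzero spaces are $V_{-1}\cong W_0\cong V_1$, of dimension $n$. So $\overline G=\Gamma(W_0)$ has two components, and its identity component is wound of dimension $\binom n2$. Thus $\tilde G$ is unipotent. Over a perfect residue field, a diagonal unimodular lattice of rank $n$ has a symplectic quotient of rank $\lfloor(n-1)/2\rfloor$.

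\subsection{An inseparable residue extension}
Let $F$ be the completion of $\mathbb Q(t)$ for the $2$-adic Gauss valuation, and let $E=F(\sqrt t)$. Then $\kappa=\mathbb F_2(t)$, $\sE=\kappa(\sqrt t)$ and $\pi=2$. Let $L$ be the sum of $m\ge1$ unimodular hyperbolic planes and a line with Gram matrix $(2)$.

The nonzero spaces are $V_0=L/2L$, whose defect is a line, and the lines $W_1\cong V_2$. So $\overline G=\Gamma(V_0)$. Its dimension is $(2m+1)^2=\dim G$, and therefore $\tilde G=\Gamma(V_0)$. This is a central extension of a pseudo-reductive group of type $BC_m$ by the wound curve $x+x^2+ty^2=0$.

\subsection{Extension of the residue field}

\begin{Prop}\label{basechange}
Let $L$ be a hermitian lattice for a totally ramified separable quadratic extension $E/F$, with $\sE=\kappa$. Let $A'$ be a complete discrete valuation ring over $A$, with uniformizer $\varpi$ and residue field $\kappa'$. Then $\underline G\otimes A'$ is the smooth model of $L\otimes A'$ if and only if $q$ is injective on $W_i\otimes\kappa'$ for all $i$. For perfect $\kappa'$, this means that $c_i\le1$ for all $i$.
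\end{Prop}
\begin{proof}
Use primes for the lattices attached to $L\otimes A'$. If $B'_{i-1}=B_{i-1}\otimes A'$, then $C_i'=B'_{i-1}\cap A_i'=C_i\otimes A'$. In that case $B_i'/(B_i\otimes A')$ is the kernel of $q$ on $W_i\otimes\kappa'$. If all these kernels vanish, induction from $i\ll0$ gives $T'=T\otimes A'$, and the models agree.

Conversely, let $w\in C_{i-1}\otimes A'$ represent a nonzero element of the kernel of $q$ on $W_{i-1}\otimes\kappa'$. Then $w\in B'_{i-1}$. Since $W_{i-1}\neq0$, we have $\Lambda_{i-2}=0$. So $\Lambda$ contains an element $\lambda$ of valuation $1-i$, and
\[
x=\la w,\lambda,w\ra\in T'\cap\ker\partial=\operatorname{Lie}G(T').
\]
The lattice $P$ of Appendix A satisfies $T\subset\la P,P\ra_i$, directly from its definition. By \eqref{inj}, $w\pi$ is primitive in $P\otimes A'$. But $x=\la w\pi,\lambda',w\pi\ra$ with $v(\lambda')=-i-1$. Hence $x\notin T\otimes A'$, and the two models have different Lie algebras.

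For the last assertion, note that an additive quadratic form over a perfect field of characteristic $2$ is the square of a linear form.
\end{proof}

\end{document}
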